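\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\mk}{\mathcal{K}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact Emulation of Computer Models with Curved Known Boundaries, and a Characterisation of Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a computer model can be solved cheaply on a hyperplane of its input space, an emulator with Gaussian correlation can be updated by the whole hyperplane in closed form. We ask what is possible when the known boundary is curved and the prior is left unchanged. We first derive an exact update inside every ellipsoid, in any dimension. The orthogonal projection used for hyperplanes is replaced by the exit point of a Brownian motion with drift. We then prove two converses. An update that uses finitely many boundary values for each prediction exists only if the boundary is made of flats. Among strictly convex input spaces with $C^1$ boundary, ellipsoids are the only ones for which the update is stable under small uniform errors in the boundary values. On every other such space, all convergent linear schemes, including pseudo-observations, magnify these errors without bound.
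\end{abstract}

\section{Introduction}

Computer models of physical systems are often too slow to be run at all the inputs that an uncertainty analysis requires. It is therefore usual to build an emulator, which supplies a prediction and a variance at any input from a limited number of runs \cite{SWMW,GW}.

Many models can be solved cheaply on particular subsets of their input space. Vernon, Jackson and Cumming \cite{VJC} showed how to use such a \emph{known boundary} when it is a coordinate hyperplane and the correlation has product form. The update by the entire hyperplane then needs only the model output at the orthogonal projection of the point of interest. Jackson and Vernon \cite{JV} extended this to several flat boundaries of differing dimensions, and studied which configurations permit an analytic update. For curved boundaries they suggested a transformation to hyperplanes, at the price of changing the prior.

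Other work on boundary information follows one of two routes. The first replaces the prior by one designed to fit the boundary \cite{Tan,DMW1,DMW2}. The second keeps the prior, regards the update as an orthogonal projection, and approximates it by pseudo-observations or a truncated spectral expansion \cite{GB,BKN,PNRS}. This route applies to any compact set. However, it gives no closed form, and it does not say how the approximations behave when the boundary values are slightly wrong. Gaussian correlation matrices are severely ill-conditioned \cite{KO}, but that does not settle the matter, since the hyperplane update is perfectly stable.

In this article, we determine which smooth curved boundaries can be incorporated into an emulator with Gaussian correlation. Theorem~\ref{T1} gives an exact update, with positive weights, for ellipsoids and other convex quadrics. Theorem~\ref{T2} shows that no curved boundary admits a finite formula of the kind found in \cite{VJC,JV}. Theorem~\ref{T3}, the main result, shows that ellipsoids are the only smooth strictly convex input spaces with a stable update. Without convexity, they are the only smooth bounded ones with a stable boundary integral formula. The boundary is not assumed to be algebraic or analytic.

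Our starting point is the classical duality between the zeros of a polynomial $P$ and the solutions of $P(\partial)u=0$. It underlies the Fischer decompositions of Newman and Shapiro \cite{NS,Sh} and the least interpolation of de Boor and Ron \cite{dBR}. Brownian exit times appear in \cite{DMW2}, where they define a new covariance instead of conditioning a given one. Theorem~\ref{T3} resembles the Khavinson--Shapiro conjecture \cite{KS}, recently proved in the plane \cite{SZ}. That conjecture concerns the Laplacian and polynomial data, whereas here the equation is determined by the boundary and is not known in advance to be differential.

The article has the following structure. Section~\ref{S2} derives the update for quadrics, with a three-dimensional example. Section~\ref{S3} states the two converses and their consequences for numerical schemes, and Section~\ref{S4} concludes. The converses are proved in the appendices.

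\section{Curved Known Boundaries}\label{S2}

\subsection{Updating an Emulator by a Set}

Let $f(x)$ be a scalar computer model with input $x\in\R^p$, where $p\ge2$. We take a continuous prior expectation and the Gaussian covariance $\sigma^2\exp\{-\sum_j(x_j-x_j')^2/\theta_j^2\}$. After replacing $x_j$ by $\sqrt2\,x_j/\theta_j$, we have
\begin{equation}
\Cov[f(x),f(x')]=\sigma^2r(x-x'),\qquad r(u)=\exp(-|u|^2/2).
\end{equation}
We use these coordinates throughout. The rescaling preserves flats (affine subspaces), ellipsoids and convexity, so the classifications below hold for all correlation lengths.

Suppose that $f$ is known on a set $\mk$. Write $K$ for the collection of these values, and let $\Delta f=f-\E[f]$. The Bayes linear update \cite{GW} projects $\Delta f(x)$ orthogonally onto the closed span of $\{\Delta f(y):y\in\mk\}$. For a Gaussian process it agrees with conditioning. We call a finite signed measure $w_x$ on $\mk$ the \emph{weights} for $x$ if
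\begin{equation}\label{normal}
r(x-z)=\int r(y-z)\,w_x(dy)\qquad\text{for all }z\in\mk .
\end{equation}
Equation~\eqref{normal} says that $\Delta f(x)-\int\Delta f\,dw_x$ is uncorrelated with $K$. It is therefore equivalent to the first of the following formulae, and implies the second:
\begin{align}
\E_K[f(x)]&=\E[f(x)]+\int\Delta f(y)\,w_x(dy),\label{mean}\\
\Cov_K[f(x),f(x')]&=\sigma^2\Big(r(x-x')-\int r(y-x')\,w_x(dy)\Big).\label{cov}
\end{align}
Weights need not exist. When they do they are unique, since the Fourier transform of $r$ is positive. For a flat, $w_x$ is a point mass of size $r(x-x^K)$ at the orthogonal projection $x^K$ of $x$ \cite{VJC,JV}.

We say that the update is \emph{finite} at $x$ if $w_x$ exists and has finite support. We say that it is \emph{stable} on a set $\mx$ if $w_x$ exists for every $x\in\mx$ and
\[
\Lambda=\sup_{x\in\mx}\|w_x\|<\infty ,
\]
where $\|\cdot\|$ is the total variation norm. The constant $\Lambda$ is the largest factor by which a uniform error in the boundary values can be magnified in Equation~\eqref{mean}. Such errors arise whenever the boundary is evaluated by a numerical solver.

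\subsection{Quadric Boundaries}

Let $q$ be a non-constant convex polynomial of degree at most two, with Hessian $H$, and let $\mk=\{q=0\}$. This covers hyperplanes, pairs of parallel hyperplanes, ellipsoids, paraboloids and cylinders over them. Fix $x$ with $q(x)<0$. For a standard Brownian motion $B_t$ in $\R^p$, define
\begin{equation}
Y_t=x+t\,\nabla q(x)+H^{1/2}B_t,\qquad \tau=\inf\{t:Y_t\in\mk\},\qquad
\omega=\frac{e^{q(x)\tau}}{r(Y_\tau-x)} .
\end{equation}
We write $\EE$ for the average over $B$, to distinguish it from beliefs about $f$.

The path stays in a fixed bounded set up to time $\tau$. To see this, write $Y_t-x=tb+\xi_t$, where $b$ is the component of $\nabla q(x)$ in the kernel of $H$ and $\xi_t$ lies in the range of $H$. Then
\[
q(Y_t)=q(x)+t|b|^2+\nabla q(x)\cdot\xi_t+\tfrac12\xi_t^TH\xi_t ,
\]
so $q(Y_t)\le0$ bounds both $\xi_t$ and $tb$. Since $H\ne0$ or $b\neq0$, the whole path is almost surely unbounded. Hence $\tau<\infty$ almost surely, and $\omega$ is bounded.

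Now let $z\in\mk$. Taylor's formula gives
\[
0=q(z)=q(x)+\nabla q(x)\cdot(z-x)+\tfrac12(z-x)^TH(z-x).
\]
This is precisely the condition for
\[
M_t=\exp\{q(x)t+(z-x)\cdot(Y_t-x)\}
\]
to be a martingale. It is bounded up to time $\tau$, so $\EE[M_\tau]=1$. Expanding $|Y_\tau-z|^2$ about $x$ shows that $\omega\,r(Y_\tau-z)=r(x-z)M_\tau$. Therefore $\EE[\omega\,r(Y_\tau-z)]=r(x-z)$, which is Equation~\eqref{normal}. We have proved the following.

\begin{theorem}\label{T1}
If $q(x)<0$, then the weights for $x$ are the positive measure $w_x(A)=\EE[\omega\,1\{Y_\tau\in A\}]$. For every $x'\in\R^p$,
\begin{align}
\E_K[f(x)]&=\E[f(x)]+\EE[\omega\,\Delta f(Y_\tau)],\label{Qmean}\\
\Cov_K[f(x),f(x')]&=\sigma^2\big(r(x-x')-\EE[\omega\,r(Y_\tau-x')]\big),\\
\Var_K[f(x)]&=\sigma^2\big(1-\EE[e^{q(x)\tau}]\big).\label{Qvar}
\end{align}
\end{theorem}

For a hyperplane at distance $a$ from $x$, take $|\nabla q|=1$. The path then runs straight to $x^K$, with $\tau=a$ and $\omega=e^{-a^2/2}$, and we recover the expectation and variance of \cite{VJC}.

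For an ellipsoid of diameter $D$ we have $0<\omega\le e^{D^2/2}$, so the update is stable on its interior. The theorem also tells us where to evaluate the boundary.

\begin{corollary}
Let $x$ lie inside an ellipsoid of diameter $D$, and let $K_m$ consist of the model outputs at $m$ independent copies of $Y_\tau$. Then, in every dimension $p$,
\[
0\le\EE\big[\Var_{K_m}[f(x)]\big]-\Var_K[f(x)]\le\sigma^2e^{D^2}/m .
\]
\end{corollary}

\begin{proof}
Let $Z=\EE[\omega\Delta f(Y_\tau)]$, and let $Z_m$ be the average of the $m$ copies of $\omega\Delta f(Y_\tau)$. Then $\EE\,\E[(Z_m-Z)^2]\le\sigma^2\EE[\omega^2]/m$. Since $Z_m$ is linear in $K_m$, orthogonality gives $\Var_K[f(x)]\le\Var_{K_m}[f(x)]\le\Var_K[f(x)]+\E[(Z_m-Z)^2]$.
\end{proof}

\subsection{Three-dimensional Example}

Let $\mk$ be the sphere of radius $R$ about the origin of $\R^3$, so that $q(y)=(|y|^2-R^2)/2$. At $x=0$ the path has no drift, $Y_\tau$ is uniform and independent of $\tau$, and $\EE[e^{-R^2\tau/2}]=R^2/\sinh R^2$. Writing $\overline{\Delta f}$ for the average of $\Delta f$ over the sphere, we obtain
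\[
\E_K[f(0)]=\E[f(0)]+\frac{R^2e^{R^2/2}}{\sinh R^2}\,\overline{\Delta f},\qquad
\Var_K[f(0)]=\sigma^2\Big(1-\frac{R^2}{\sinh R^2}\Big).
\]
This can be checked against Equation~\eqref{normal}, since $r(y-z)$ has average $e^{-R^2}\sinh(R^2)/R^2$ over $y\in\mk$. For $R=1$ the adjusted variance is $0.149\,\sigma^2$. A plane at the same distance leaves $0.632\,\sigma^2$.

\subsection{Multiple Boundaries and Further Model Evaluations}\label{multi}

Theorem~\ref{T1} combines with the methods of \cite{JV}. First, suppose that the quadric lies within a flat $F$, and that the projection $x^F$ of $x$ onto $F$ is on its convex side. Since $r(x-z)=r(x-x^F)\,r(x^F-z)$ for $z\in F$, the weights for $x$ are $r(x-x^F)\,w_{x^F}$. Curved boundaries of lower dimension are therefore included.

Second, partition the inputs into blocks $J_1,\dots,J_h$. Suppose that $f(y)$ is known whenever $y_{J_i}\in\mk_i$ for at least one $i$, and that $w^i$ are the weights for $x_{J_i}$ on $\mk_i$. The weights for the union are then given by
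\begin{equation}\label{prod}
\delta_x-w_x=\bigotimes_{i=1}^h\big(\delta_{x_{J_i}}-w^i\big).
\end{equation}
Indeed, the integral of $r(\cdot-z)$ against the right-hand side factorises, and its $i$th factor vanishes when $z_{J_i}\in\mk_i$. Thus the boundary of any product of ellipsoids and intervals has a stable update.

Finally, ordinary runs of the model are added by the usual sequential update \cite{GW,JV}, with Equations~\eqref{mean} and \eqref{cov} serving as the prior.

\section{Which Boundaries Permit an Analytic Update}\label{S3}

Equation~\eqref{Qmean} is an integral, whereas the formulae for flats are finite sums. In this section we first show that this difference is unavoidable. We then ask for which other boundaries an integral will do.

\subsection{Finite Updates}

We allow the points that enter the update, and their number, to depend on $x$ in any way.

\begin{theorem}\label{T2}
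Let $\mk\subset\R^p$ be any non-empty set whose update is finite at every point of a non-empty open set. Then there are a ball $U$ and affine maps $A_1,\dots,A_N$ such that the support of $w_x$ is $\{A_1x,\dots,A_Nx\}\subset\mk$ for $x\in U$, and
\[
\mk\subset A_1(\R^p)\cup\dots\cup A_N(\R^p).
\]
\end{theorem}

In other words, $\mk$ lies in finitely many flats and contains a relatively open piece $A_i(U)$ of each of them. In particular, no connected analytic submanifold has a finite update on an open set unless it is an open part of a flat. The proof is given in Appendix~\ref{AppA}.

\subsection{Stable Updates}

We now suppose that the model is known on the whole boundary of its input space. As usual, an open set has $C^1$ boundary if it is locally the region on one side of a $C^1$ graph.

\begin{theorem}\label{T3}
Let $\mx\subset\R^p$, $p\geq2$, be a non-empty bounded open set with $C^1$ boundary $\mk$.
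\begin{enumerate}
\item[(a)] If $\mx$ is strictly convex, then the update by $\mk$ is stable on $\mx$ if and only if $\mx$ is an ellipsoid.
\item[(b)] Without any convexity assumption, the update is stable on $\mx$ with weights that have no atoms if and only if $\mx$ is an ellipsoid.
\end{enumerate}
\end{theorem}

Part (b) covers every formula in which the weights have a density with respect to surface area. Sufficiency in both parts follows from Theorem~\ref{T1}, since a non-degenerate Brownian motion with drift does not hit a given point when $p\ge2$.

Necessity is proved in Appendix~\ref{AppB}. Stability is a maximum principle for sums of exponentials whose frequencies lie on a complex hypersurface containing $\mk$. A dimension count shows that this hypersurface is algebraic. If its degree exceeds two, there are too many high-frequency solutions for a single boundary value to control.

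\subsection{Consequences for Numerical Schemes}

Theorem~\ref{T3} restricts approximate methods as well as exact ones. By a \emph{convergent scheme} we mean a sequence of finite signed measures $w_x^{(m)}$ on $\mk$ such that, for each $x\in\mx$,
\[
\E[f(x)]+\int\Delta f\,dw_x^{(m)}\longrightarrow\E_K[f(x)]
\]
in mean square. Examples are updates by nested sets of pseudo-observations with dense union, and truncated spectral expansions \cite{GB,BKN,PNRS}.

\begin{corollary}\label{C2}
Let $\mx$ be a bounded strictly convex open set with $C^1$ boundary which is not an ellipsoid. Then every convergent scheme satisfies $\sup_{x\in\mx}\|w_x^{(m)}\|\to\infty$. Moreover, for each such scheme there is a continuous function $g$ on $\mk$ with
\[
\sup_m\sup_{x\in\mx}\Big|\int g\,dw_x^{(m)}\Big|=\infty .
\]
\end{corollary}

\begin{proof}
Suppose that the suprema are at most $\Lambda$ along a subsequence. For each $x$, take a weak-$*$ limit point $w_x$ of that subsequence, so that $\|w_x\|\le\Lambda$. Mean square convergence implies convergence of the covariance with each $f(z)$, $z\in\mk$, so $w_x$ satisfies Equation~\eqref{normal}. This contradicts Theorem~\ref{T3}(a). The second claim follows from the uniform boundedness principle.
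\end{proof}

To continue the three-dimensional example, replace the unit ball by $\{|x|^2+\epsilon x_1^4<1\}$. For $\epsilon=0$ the update has positive, bounded weights. For any $\epsilon>0$, however small, Corollary~\ref{C2} applies, and no placement of pseudo-observations is both convergent and stable.

\section{Conclusion}\label{S4}

We have shown that known boundary emulation extends exactly to ellipsoids, with the prior unchanged, and that among smooth strictly convex input spaces it extends no further. Finite formulae are confined to flats. On the remaining smooth strictly convex spaces, a user who requires stability must alter the prior, as in \cite{DMW2}, or accept an update that does not converge to the exact one.

Some questions remain open. Our results are specific to the Gaussian correlation. Theorem~\ref{T3} does not cover non-convex spaces whose weights have atoms, nor spaces with corners. In view of Equation~\eqref{prod}, we conjecture that a bounded convex input space has a stable update precisely when it is a product of ellipsoids and intervals lying in mutually orthogonal subspaces.

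\appendix

\section{Proof for Finite Updates}\label{AppA}

Here we prove Theorem~\ref{T2}. In both appendices, the dot product on $\C^p$ is bilinear.

The process $g(x)=e^{|x|^2/2}\Delta f(x)/\sigma$ has covariance $e^{x\cdot z}$, so $g(x)=\sum_\alpha x^\alpha\eta_\alpha/\sqrt{\alpha!}$ for orthonormal $\eta_\alpha$. Let $\Pi$ be the orthogonal projection onto the closed span of the values of $g$ on $\mk$. Then $G(x,z)=\E[(\Pi g(x))\,g(z)]$ is symmetric and extends to an entire function on $\C^p\times\C^p$. For $y\in\mk$ we have $G(y,z)=e^{y\cdot z}$. For $x$ in the given open set,
\begin{equation}\label{expsum}
G(x,z)=\sum_i c_i(x)\,e^{y_i(x)\cdot z},
\end{equation}
where the $y_i(x)\in\mk$ are the finitely many distinct support points of $w_x$, and $c_i(x)\ne0$.

\paragraph{The points depend analytically on $x$.}
Let $\rho(x)$ be the dimension of the span of all derivatives of $G(x,\cdot)$. It is the rank of the infinite matrix $(\partial_z^{\alpha+\beta}G(x,0))_{\alpha,\beta}$, and it equals the number of terms in Equation~\eqref{expsum}. Each set $\{\rho\le k\}$ is the common zero set of a family of entire minors. By Baire's theorem one of these sets contains a real ball, and hence all of $\C^p$. Let $N\geq1$ be the maximum of $\rho$. It is attained on a dense open subset of $\R^p$, so Equation~\eqref{expsum} has exactly $N$ terms on some ball $U$.

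Choose a set $I$ of $N$ multi-indices such that $S(x)=(y_i(x)^\alpha)_{\alpha\in I,\,i\le N}$ is invertible at the centre of $U$. The analytic matrices
\[
Q_0=(\partial_z^{\alpha+\beta}G(x,0))_{\alpha,\beta\in I},\qquad
Q_j=(\partial_{z_j}\partial_z^{\alpha+\beta}G(x,0))_{\alpha,\beta\in I}
\]
equal $S\,\mathrm{diag}(c_i)S^T$ and $S\,\mathrm{diag}(c_iy_{ij})S^T$ respectively. After shrinking $U$, the matrix $Q_0$ is invertible on $U$, and the $y_i(x)$ are the joint eigenvalues of the commuting matrices $Q_jQ_0^{-1}$. These joint eigenvalues are simple, so after shrinking again they can be labelled analytically. The $c_i$ solve $Sc=(\partial_z^\alpha G(x,0))_{\alpha\in I}$, so they are analytic too.

\paragraph{The points are affine.}
By symmetry, the derivatives of $G(\cdot,z)$ also span a space of dimension at most $N$. Restrict Equation~\eqref{expsum} to a segment in $U$, parametrised by $t$, and write it as $h=\sum_ih_i$ with $h_i(t,z)=c_i(t)e^{y_i(t)\cdot z}$. For each $z$, the function $h(\cdot,z)$ solves a non-trivial linear differential equation with constant coefficients, of order at most $k=N$. For analytic functions, this property is equivalent to the vanishing of the Wronskian
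\[
\mathcal W[h]=\det(\partial_t^{a+b}h)_{0\le a,b\le k}.
\]
Relabel so that $y_1(t)$ is a vertex of the convex hull of the $y_i(t)$ for all $t$ in some subinterval. As a function of $z$, $\mathcal W[h]$ is a sum of polynomials times exponentials. The part with frequency $(k+1)y_1(t)$ is exactly $\mathcal W[h_1]$. Hence $\mathcal W[h_1]=0$ on the subinterval, and so on the whole segment.

Fix a real $z$ and put $\psi(t)=y_1(t)\cdot z$. As $\lambda\to\infty$, the functions
\[
s\longmapsto e^{-\sqrt\lambda\,\psi'(t)s}\,h_1(t+s/\sqrt\lambda,\lambda z)/h_1(t,\lambda z)
\]
converge locally uniformly on $\C$ to $e^{\psi''(t)s^2/2}$. Each solves an equation of the same kind, so the limit has zero Wronskian. Since the derivatives of $e^{cs^2}$ are linearly independent for $c\neq0$, we get $\psi''(t)=0$. Thus $y_1$ is affine on the segment.

The difference $h-h_1$ solves an equation of order at most $2k$, and we repeat the argument with it. By induction every $y_i$ is affine on every segment, so $y_i(x)=A_ix$ on $U$ for affine maps $A_i$.

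\paragraph{The flats cover $\mk$.}
For any vectors $e_1,\dots,e_N$, the operator $\prod_i e_i\cdot(\nabla_z-A_ix)$ annihilates $G(x,\cdot)$ for $x\in U$, and hence for all $x$ by analyticity. Taking $x=y\in\mk$ gives $\prod_i e_i\cdot(y-A_iy)=0$ for all choices of the $e_i$. Therefore $y=A_iy$ for some $i$. \hfill$\Box$

\section{Proof for Stable Updates}\label{AppB}

Here we prove necessity in Theorem~\ref{T3}. We assume that the update is stable, and translate so that $0\in\mx$. Convexity is used only in the last subsection.

\subsection{Exponential Test Functions}

For $x\in\mx$, define
\[
\mu_x(dy)=e^{(|x|^2-|y|^2)/2}w_x(dy),\qquad T_x=\delta_x-\mu_x,\qquad F_x(z)=\int e^{y\cdot z}\,T_x(dy).
\]
Since $\mx$ is bounded, $\|\mu_x\|\le C_0$ for a constant $C_0$. The function $F_x$ is entire, and Equation~\eqref{normal} says that it vanishes on $\mk$. As $T_x$ is a non-zero measure with compact support,
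\begin{equation}\label{pos}
F_x(x)=\int F_x\,dT_x=\sum_\alpha\frac1{\alpha!}\Big(\int y^\alpha\,T_x(dy)\Big)^2>0 .
\end{equation}

Let $V\subset\C^p$ be the common zero set of all the $F_x$. It is a proper analytic set that contains $\mk$ and is invariant under conjugation. Let $W$ be the union of its irreducible components of dimension $p-1$. The real points of the other components form a countable union of manifolds of dimension at most $p-2$, so they have zero surface measure in $\mk$. Since $W$ is closed, $\mk\subset W$.

A \emph{test function} is a function $u(x)=\int e^{z\cdot x}\,\nu(dz)$, where $\nu$ is a complex measure with compact support in $W$. By Fubini's theorem, every test function satisfies
\begin{equation}\label{max}
\int u\,dT_x=0,\qquad\text{and hence}\qquad |u(x)|\le C_0\sup_{\mk}|u|,\qquad x\in\mx .
\end{equation}

\subsection{The Boundary is Algebraic}

The next argument follows the auxiliary function method of transcendence theory, as used for example in \cite{BP}.

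\begin{lemma}\label{L1}
The set $W$ is the zero set of a real square-free polynomial $P$.
\end{lemma}

\begin{proof}
For an entire function $u$, let $M(\rho)$ be the maximum of $|u|$ on the polydisc of radius $\rho$ about $0$. Fix $0<a\le1$ with $[-a,a]^p\subset\mx$.

\emph{Step 1: few conditions make $u$ small on $\mk$.} We use Weierstrass division with bounds \cite[Theorem 6.1.1]{Ho}. After a rotation, each $y\in\mk$ is the centre of a polydisc $\Delta'\times\Delta''$ on which every bounded holomorphic $u$ can be written uniquely as
\[
u=gF_0+\sum_{l<m_y}a_l(x')(x_p-y_p)^l,\qquad \sup|a_l|\le C\sup|u| ,
\]
where $g$ and the $a_l$ are holomorphic and $m_y$ and $C$ do not depend on $u$. If every $a_l$ vanishes to order $k$ at $y'$, Schwarz's lemma gives $|u|\le C'2^{-k}\sup|u|$ on the part of $\mk$ in $\frac12\Delta'\times\Delta''$. Finitely many such sets cover $\mk$. Hence there are $R>a$ and $C_1$ with the following property. For each $k\geq1$, there are at most $C_1k^{p-1}$ homogeneous linear conditions on an entire function $u$ which force
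\[
\sup_\mk|u|\le C_12^{-k}M(R).
\]
The two-constants theorem, applied in one variable at a time, gives $\vartheta\in(0,1)$ such that $M(a)\le(\sup_{[-a,a]^p}|u|)^\vartheta M(R)^{1-\vartheta}$. By Equation~\eqref{max}, a non-zero test function that satisfies the conditions therefore has
\begin{equation}\label{lower}
\log M(R)-\log M(a)\ge\vartheta\,\big(k\log2-\log(C_0C_1)\big).
\end{equation}

\emph{Step 2: many sheets give many slowly growing test functions.} Suppose that a complex line parallel to a coordinate axis, say $\{z'=z_0'\}$ with $z=(z',z_p)$, meets $W$ in at least $m$ isolated points. Locally $W$ is the zero set of one function. By Rouch\'e's theorem, there are $\delta>0$ and $m$ disjoint closed discs in the $z_p$-plane such that $W$ has a point in each disc over every $z'$ with $\max_j|z_j'-z_{0j}'|\le\delta$.

For an integer $\ell\ge m$, take the base points $z_0'+\delta(\zeta_1,\dots,\zeta_{p-1})$ with $\zeta_j^\ell=1$. Over each of them choose one point of $W$ in each disc. This gives a set $Z_\ell$ of $m\ell^{p-1}$ points, lying in a compact set that does not depend on $\ell$. Consider the test functions
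\[
u(x)=\sum_{z\in Z_\ell}c_ze^{z\cdot x},\qquad \max_z|c_z|=|c_{z^*}|=1 .
\]
Multiply a tensor product Lagrange polynomial in $z'$ by a Lagrange polynomial of degree $m-1$ in $z_p$. We obtain a polynomial $L$ that equals $1$ at $z^*$ and $0$ on the rest of $Z_\ell$. Its degree is at most $p\ell$, and the absolute values of its coefficients sum to at most $e^{O(\ell)}$. Since $|L(\partial)u(0)|=1$, Cauchy's estimates give
\[
\log M(a)\ge-p\ell\log\ell-O(\ell).
\]
Also $\log M(\ell)\le O(\ell)$. As $\log M(\rho)$ is convex in $\log\rho$, for $\ell>R$ we deduce that
\begin{equation}\label{upper}
\log M(R)-\log M(a)\le\frac{\log(R/a)}{\log(\ell/a)}\big(p\ell\log\ell+O(\ell)\big)=(p+o(1))\,\ell\log(R/a).
\end{equation}
The error terms depend on $m$ and on the line, but are uniform in $u$. The leading constant depends on neither $m$ nor the line.

\emph{Step 3: the number of sheets is bounded.} Fix an integer $\kappa>p\log(R/a)/(\vartheta\log2)$, and put $k=\kappa\ell$. If $m>C_1\kappa^{p-1}$, then for every $\ell\geq m$ some $u$ from Step 2 satisfies the conditions of Step 1. For large $\ell$, Equations~\eqref{lower} and \eqref{upper} then contradict each other. So every line parallel to a coordinate axis either lies in $W$ or meets it in at most $C_1\kappa^{p-1}$ points.

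The $(2p-2)$-dimensional volume of a piece of $W$ is the sum of the volumes of its projections onto the $p$ coordinate hyperplanes, counted with multiplicity \cite{Ch}. The lines contained in $W$ project to a null set. Hence the volume of $W$ in a ball of radius $\rho$ is $O(\rho^{2p-2})$. Stoll's theorem \cite{St,Ch} states that an analytic subset of $\C^p$ of pure dimension $p-1$ with this growth is algebraic. Its reduced equation can be taken real, as $W$ is invariant under conjugation.
\end{proof}

Let $d$ be the degree of $P$. It suffices to show that $d\le2$. Indeed, suppose so, and choose $x_0\in\mx$ with $P(x_0)\ne0$, say $P(x_0)<0$. Every line through $x_0$ meets $\mk$ on both sides of $x_0$, so the quadratic part of $P$ is positive definite. Then $\mx$ is a bounded open set whose boundary lies in the surface of the ellipsoid $\{P<0\}$, and so it equals that ellipsoid.

\subsection{High-Frequency Branches}

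Let $P_d$ be the homogeneous part of $P$ of degree $d$. Call a real unit vector $n$ \emph{admissible} if $P_d(n)\ne0$. For such an $n$, real $\xi\in n^\perp$ and $\lambda>0$, consider the points of $W$ of the form
\[
z=i\lambda\xi+tn .
\]
The ratio $t/\lambda$ solves an equation of degree $d$ whose leading coefficient is constant and whose other coefficients are polynomials in $(\xi,1/\lambda)$. As $P$ is square-free, the discriminant is a non-zero polynomial. Near a generic real $\xi_0\ne0$ and $1/\lambda=0$, it is a power of $1/\lambda$ times a non-vanishing function. The roots are therefore distinct for large $\lambda$. They are also bounded, so they are holomorphic in $(\xi,\lambda^{-1/N})$ for $N=d!$. On a small real ball $\Xi$ near $\xi_0$ we obtain $d$ \emph{branches}, each of the form
\begin{equation}\label{puiseux}
t(\xi,\lambda)=\sum_{k\ge0}b_k(\xi)\,\lambda^{1-k/N}.
\end{equation}
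Since $t$ depends only on $\lambda\xi$, the analytic function $b_k$ is homogeneous of degree $1-k/N$ on $\Xi$.

Call a branch \emph{neutral} if $\re b_k\equiv0$ for all $k<N$, so that $\re t$ is bounded. For each other branch, shrink $\Xi$ so that the first non-trivial $\re b_k$ is bounded away from zero. For large $\lambda$ that branch is then either \emph{growing}, with $\re t\ge c\lambda^{1/N}$, or \emph{decaying}, with $\re t\le-c\lambda^{1/N}$, where $c>0$. We fix such a $\Xi$ for each admissible $n$. Below, $\chi\ge0$ is smooth, has compact support in $\Xi$ and has integral one.

The next lemma uses wave packets of the kind that show a boundary problem to have too few boundary conditions \cite{ADN}.

\begin{lemma}\label{L2}
For each admissible $n$, either all branches are neutral, or exactly one is growing and exactly one is decaying.
\end{lemma}

\begin{proof}
The sum of the roots $t$ is an affine function of $i\lambda\xi$ with real coefficients, so its real part is constant. Thus there is a growing branch if and only if there is a decaying one. Replacing $n$ by $-n$ interchanges the two types, so it remains to exclude two growing branches $t_1,t_2$.

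Let $y$ maximise $n\cdot y$ over $\overline\mx$, so that $n$ is the outward normal at $y$. Write points of $\overline\mx$ as $x=y+\eta-sn$, with $\eta\in n^\perp$ and $s\ge0$. With $t_\beta=t_1+(\beta-1)(t_2-t_1)$ for $1\le\beta\le2$, consider the test function
\begin{align*}
u_\lambda(x)&=\lambda\int\chi(\xi)\,e^{i\lambda\xi\cdot\eta}\,\frac{e^{-st_1}-e^{-st_2}}{t_2-t_1}\,d\xi\\
&=\lambda s\int_1^2\!\int\chi(\xi)\,e^{i\lambda\xi\cdot\eta-st_\beta}\,d\xi\,d\beta .
\end{align*}
The functions $t_\beta/\lambda$ and their $\xi$-derivatives are bounded uniformly in $\beta$ and $\lambda$. Hence, for a small fixed $s_0>0$ and all large $\lambda$, the point $y-s_0n/\lambda$ lies in $\mx$ and
\[
|u_\lambda(y-s_0n/\lambda)|\ge s_0/2 .
\]
We contradict Equation~\eqref{max} by showing that $u_\lambda\to0$ uniformly on $\mk$.

Choose $\epsilon>0$ with $\epsilon|\nabla_\xi t_\beta|/\lambda\le1/2$. Suppose that $s\le\epsilon|\eta|$. The phase $i\xi\cdot\eta-st_\beta/\lambda$ has non-positive real part. Its derivative in the direction of $\eta$ has modulus at least $|\eta|/2$, and its higher derivatives are $O(|\eta|)$. Two integrations by parts give
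\begin{equation}\label{ibp}
|u_\lambda(x)|\le\frac{C\lambda s}{(1+\lambda|\eta|)^2}\qquad\text{if }s\le\epsilon|\eta| .
\end{equation}
Since $\mk$ is $C^1$, we have $s=o(|\eta|)$ on $\mk$ near $y$. So Equation~\eqref{ibp} applies in a fixed neighbourhood of $y$ in $\mk$. There, its right-hand side is at most $Cs/|\eta|=o(1)$ when $|\eta|\le\lambda^{-1/2}$, and is $O(\lambda^{-1/2})$ otherwise.

On the rest of $\mk$ there are two cases. If $s\le\epsilon|\eta|$, then $|\eta|$ is bounded below and Equation~\eqref{ibp} gives $O(1/\lambda)$. Otherwise $s$ is bounded below, and $|u_\lambda|\le C\lambda\exp(-c's\lambda^{1/N})\to0$ for some $c'>0$.
\end{proof}

\begin{lemma}\label{L3}
For each neutral branch there are $v\in\R^p$ with $n\cdot v=1$ and $\gamma\in\C$ such that $v\cdot z$ is bounded along the branch, and
\begin{equation}\label{lines}
\int_{a+\R v}e^{\gamma\,n\cdot y}\,T_x(dy)=0\qquad\text{for all }a\in\R^p,\ x\in\mx .
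\end{equation}
In particular, every $\mu_x$ has an atom on the line $x+\R v$.
\end{lemma}

\begin{proof}
For real $w$, Equation~\eqref{puiseux} gives
\[
z\cdot w=i\sum_{k<N}\lambda^{1-k/N}\phi_k(\xi,w)+b_N(\xi)\,n\cdot w+O(\lambda^{-1/N}).
\]
Each $\phi_k$ is real, linear in $w$, and analytic and homogeneous of positive degree in $\xi$. Let $L$ be the subspace of those $w$ for which every $\phi_k(\cdot,w)$ vanishes identically. For $w\in n^\perp$ we have $\phi_0=\xi\cdot w$, so $L\cap n^\perp=\{0\}$ and $\dim L\le1$.

The test functions $J_\lambda(w)=\int\chi(\xi)e^{z\cdot w}\,d\xi$ are bounded on bounded real sets, uniformly in $\lambda$. For $w\in L$ they converge to $\int\chi(\xi)e^{b_N(\xi)n\cdot w}\,d\xi$. For $w\notin L$, take the first $\phi_k(\cdot,w)$ that is not identically zero. By Euler's relation its gradient is non-zero outside its zero set, which is null. Removing a small neighbourhood of this set and integrating by parts shows that $J_\lambda(w)\to0$.

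Apply Equation~\eqref{max} to $J_\lambda(\cdot-a)$ and use dominated convergence. As $\chi$ is arbitrary,
\[
\int_{a+L}e^{b_N(\xi)\,n\cdot(y-a)}\,T_x(dy)=0\qquad\text{for all }\xi\in\Xi .
\]
Taking $a=x$ shows that $L\ne\{0\}$, because $T_x(\{x\})=1$. So $L=\R v$ with $n\cdot v=1$, and $v\cdot z=b_N(\xi)+o(1)$ is bounded. Any value $\gamma$ of $b_N$ gives Equation~\eqref{lines}.

By Equation~\eqref{pos}, the analytic function $F_x$ does not vanish identically on $x+\R v$. This line therefore meets $\mk$ in a finite set. Equation~\eqref{lines} with $a=x$ shows that $\mu_x$ has an atom at one of these points.
\end{proof}

\subsection{Completion of the Proof}

Suppose that $d\ge3$. By Lemma~\ref{L2} there is a neutral branch, so by Lemma~\ref{L3} every $w_x$ has an atom. This proves part (b).

For part (a), let $\mx$ be strictly convex. By Lemma~\ref{L2}, one of the following two cases occurs.

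\paragraph{Case 1: every admissible $n$ has a growing branch.}
Let $y\in\mk$ have an admissible outward normal $n$, and use its growing branch to form the test functions
\[
u_\lambda(x')=\int\chi(\xi)\,e^{z\cdot(x'-y)}\,d\xi .
\]
They are bounded by $1$ on $\overline\mx$ and equal $1$ at $y$. By strict convexity they tend to $0$ at every other point of $\overline\mx$. Equation~\eqref{max} and dominated convergence give $\mu_x(\{y\})=0$ for all $x\in\mx$.

Thus atoms can occur only on the set $S\subset\mk$ where the normal is not admissible. The normal map is a homeomorphism from $\mk$ to the sphere, so $S$ is closed and nowhere dense in $\mk$. Take $v$ from Lemma~\ref{L3}. The chords of $\mx$ parallel to $v$ are parametrised by an open subset of $v^\perp$, and each of the two endpoint maps is a homeomorphism onto an open subset of $\mk$. Some chord therefore has neither endpoint in $S$. For $x$ on this chord, $\mu_x$ has no atom on $x+\R v$, contradicting Lemma~\ref{L3}.

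\paragraph{Case 2: for some admissible $n$, all $d$ branches are neutral.}
Let $z_1,\dots,z_d$ be the branches, with $v_j$ and $\gamma_j$ as in Lemma~\ref{L3}.

Suppose first that all the $v_j$ equal one vector $v$. The elementary symmetric functions of $v\cdot z_1,\dots,v\cdot z_d$ are polynomials in $\lambda\xi$. They are bounded for $\xi\in\Xi$ and all large $\lambda$, so they are constant. Hence $v\cdot z$ takes finitely many values on $W$, and $\mk$ lies in finitely many parallel hyperplanes. This is impossible for the boundary of a bounded open set when $p\ge2$.

We may therefore assume that $v_1\ne v_2$. These vectors are linearly independent, since $n\cdot v_1=n\cdot v_2=1$. We follow chords in the two directions alternately, as John did for the vibrating string \cite{Jo}. Choose $c\in\C^p$ with $c\cdot v_1=\gamma_1$ and $c\cdot v_2=\gamma_2$. By Equation~\eqref{lines}, for every $x\in\mx$ the measure $e^{c\cdot y}T_x(dy)$ gives mass zero to each line parallel to $v_1$ or $v_2$.

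Fix a plane parallel to $v_1$ and $v_2$ that meets $\mx$. Form a graph whose vertices are the lines in this plane parallel to $v_1$ or $v_2$, with two lines joined when they cross at a point of $\mk$. By strict convexity each line has at most two neighbours, so every component of the graph is countable. Take a $v_1$-line that meets $\mx$, and let $\mathcal C$ be its component. Since $\mathcal C$ is countable, we can choose $x\in\mx$ on this line such that the $v_2$-line through $x$ is not in $\mathcal C$.

For $j=1,2$, let $E_j$ be the union of the $v_j$-lines in $\mathcal C$. Each $E_j$ is a countable disjoint union of lines of mass zero. Moreover $E_1\cap\mk=E_2\cap\mk$ and $x\in E_1\setminus E_2$. Therefore
\[
0=\int(1_{E_1}-1_{E_2})(y)\,e^{c\cdot y}\,T_x(dy)=e^{c\cdot x},
\]
which is impossible.

Both cases lead to a contradiction. Hence $d\le2$, and $\mx$ is an ellipsoid. \hfill$\Box$

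\end{document}
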